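\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheoremstyle{numberfirst}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
  {\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{numberfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\css}{\mathcal{P}(\omega)}
\newcommand{\csf}{{}^{\omega}2}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Cof}{\mathrm{Cof}}

\title{The topological classification of filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that two filters on $\omega$ are homeomorphic if and only if each has a closed embedding into the other that takes cofinite values on a dense set. For ultrafilters and for non-meager $P$-filters, the Wadge degree is a complete topological invariant. Moreover, a non-meager filter $\F$ is a $P$-filter if and only if $X\times\F$ is homeomorphic to $\F$ for every non-empty closed $X\subset\F$.
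\end{abstract}

\maketitle

\section{Introduction}

{\it Throughout, ``space'' means separable metrizable space, and filters are proper and contain all cofinite sets.}

We give $\css$ the topology of the Cantor set $\csf$, so that every filter on $\omega$ is a space. We write $X\approx Y$ when $X$ and $Y$ are homeomorphic. Filters on other countable sets are transferred to $\omega$ by a bijection. In particular, if $\F$ and $\G$ are filters, then so are $\F\times\G$ and ${}^\omega\F$. The filter of cofinite sets is denoted by $\Cof$.

A filter $\F$ is a \emph{$P$-filter} if for any countably many of its members there is a member that is contained in each of them modulo a finite set. A space is \emph{countable dense homogeneous} (\emph{CDH}) if its autohomeomorphisms act transitively on its countable dense subsets. Work of Marciszewski, of Hern\'andez-Guti\'errez and Hru\v s\'ak, and of Kunen, Medini and Zdomskyy shows that the topology of a filter carries combinatorial information.

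\begin{thm}\cite{marciszewski,hh,kmz}\label{knownP}
A filter is a non-meager $P$-filter if and only if all its closed subspaces are Baire, if and only if it is CDH.
\end{thm}

Behind results of this kind lies the classification problem.

\begin{ques}\label{problem}
When are two filters homeomorphic?
\end{ques}

Hart and van Mill raise this problem for ultrafilters in \cite{hartvanmill}. For definable filters the answer is known. A \emph{reduction} of $A\subset\css$ to $B\subset\css$ is a continuous $\varphi:\css\to\css$ with $\varphi^{-1}[B]=A$. Two sets are \emph{Wadge equivalent} if each has a reduction to the other. The following is contained in the classifications by van Engelen and by Medini.

\begin{thm}\cite{ve-ideals,medini-ad}\label{knownBorel}
Two Borel filters different from $\Cof$ are homeomorphic if and only if they are Wadge equivalent. In $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}$ this holds for all filters different from $\Cof$.
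\end{thm}

All the filters in Theorem \ref{knownBorel} are meager, and this is essential to the methods behind it, such as Steel's theorem \cite{steel}. They say nothing about ultrafilters or about the filters of Theorem \ref{knownP}. Beyond the meager case, Medini and Milovich \cite{medinimilovich} observed that ultrafilters have $2^{\mathfrak c}$ topological types. The earlier result closest to ours is due to Medini and Zdomskyy.

\begin{thm}\cite{square}\label{knownsquare}
$\F\times\F\approx\F$ for every filter $\F$.
\end{thm}

In this note we answer Question \ref{problem} for all filters, in ZFC. Call a map into $\css$ \emph{densely cofinite} if the preimage of $\Cof$ is dense in its domain.

\begin{thm}\label{bigthm}
The following are equivalent for any two filters $\F$ and $\G$.
\begin{itemize}
\item[(a)] $\F\approx\G$.
\item[(b)] Each of $\F$, $\G$ has a densely cofinite closed embedding into the other.
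\end{itemize}
If $\F$ and $\G$ are non-meager, then the next two conditions may be added.
\begin{itemize}
\item[(c)] Each of $\F$, $\G$ has a densely cofinite reduction to the other.
\item[(d)] Some autohomeomorphism of $\css$ maps $\F$ onto $\G$.
\end{itemize}
\end{thm}

Condition (c) is combinatorial. A reduction of $\F$ to $\G$ amounts to a sequence of Boolean tests, each involving finitely many coordinates, such that $x\in\F$ exactly when the set of tests that $x$ passes is in $\G$. It is densely cofinite if every finite string extends to a set that fails only finitely many tests.

The meager case of Theorem \ref{bigthm} is an application of a known technique. For the non-meager case we show that a non-meager filter absorbs, as a factor, every non-empty space that has a densely cofinite closed embedding into it (Lemma \ref{factor}). For $P$-filters the density requirement can always be met. So the CDH filters share with the Cantor set and the irrationals the property of absorbing their closed subspaces.

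\begin{thm}\label{absorbthm}
A non-meager filter $\F$ is a $P$-filter if and only if $X\times\F\approx\F$ for every non-empty closed $X\subset\F$.
\end{thm}

Combined with \cite{hh}, this shows that $X\times\F$ and ${}^\omega(X\times\F)$ are CDH whenever $X$ is a non-empty closed subspace of a non-meager $P$-filter $\F$. It also leads to an exact analogue of Theorem \ref{knownBorel} for two classes of filters without the Baire property.

\begin{thm}\label{wadgethm}
Suppose that $\G$ is a non-meager $P$-filter and $\F$ is any filter, or that $\F$ and $\G$ are both ultrafilters. Then the following are equivalent.
\begin{itemize}
\item[(a)] $\F\approx\G$.
\item[(b)] $\F$ and $\G$ are Wadge equivalent.
\item[(c)] Each of $\F$, $\G$ is homeomorphic to a closed subspace of the other.
\end{itemize}
\end{thm}

The same methods serve to tell filters apart. For $\pi:\omega\to\omega$, let $\pi(\F)=\{A\subset\omega:\pi^{-1}[A]\in\F\}$. Two ultrafilters are \emph{nearly coherent} if they have a common image under finite-to-one maps. This is an equivalence relation \cite{blass}.

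\begin{thm}\label{invthm}
(a) If $\F$ and $\G$ are homeomorphic non-meager filters, then $\pi(\F)=\pi(\G)$ for some finite-to-one $\pi:\omega\to\omega$.

(b) No ultrafilter $\U$ contains a closed copy of ${}^\omega\U$. Hence no ultrafilter is homeomorphic to a space of the form ${}^\omega X$.
\end{thm}

By (a), homeomorphic ultrafilters are nearly coherent. A selective ultrafilter is isomorphic to each of its finite-to-one images, so two selective ultrafilters are homeomorphic only if they are isomorphic. By (b), the two CDH spaces $\U$ and ${}^\omega\U$ that \cite{hh} associates with a $P$-point are always different.

We next check that the density requirement cannot be removed from Theorem \ref{bigthm}. The hypothesis of part (b) holds, for instance, under CH.

\begin{propo}\label{sharp}
(a) Every non-meager filter that is not a $P$-filter is Wadge equivalent to a filter not homeomorphic to it.

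(b) If there are two ultrafilters that are not nearly coherent, then there are two non-meager filters that are Wadge equivalent but not homeomorphic.
\end{propo}
\begin{proof}
If $\varphi$ reduces $\F$ to $\G$, then $\F\times\G$ and $\G$ are Wadge equivalent, by the maps $(x,y)\mapsto\varphi(x)\cap y$ and $y\mapsto(\omega,y)$. If $\G$ is as in (a), then $\Cof$ has a reduction to $\G$ by Lemma \ref{notP}. Since $\Cof\times\G$ is meager in itself and $\G$ is not, (a) follows.

For (b), let $\U$ and $\W$ be ultrafilters that are not nearly coherent. On $\Omega=\{(k,m):k<m<\omega\}$ consider the ultrafilter
$$
\V=\{A\subset\Omega:\{k:\{m:(k,m)\in A\}\in\W\}\in\U\}.
$$
The map $x\mapsto(x\times\omega)\cap\Omega$ reduces $\U$ to $\V$, so $\U\times\V$ and $\V$ are Wadge equivalent. Ultrafilters are non-meager, and so is $\U\times\V$ by the Kuratowski--Ulam theorem. If $\U\times\V\approx\V$, then by Theorem \ref{invthm} some finite-to-one image of $\U\times\V$ is an ultrafilter. That ultrafilter is a finite-to-one image of both $\U$ and $\V$. But the second projection is finite-to-one on $\Omega$ and maps $\V$ to $\W$. Thus $\U$ and $\W$ are nearly coherent, a contradiction.
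\end{proof}

We do not settle whether non-meager $P$-filters exist in ZFC. Theorems \ref{bigthm} and \ref{invthm} and the ultrafilter case of Theorem \ref{wadgethm} do not depend on that problem. Our results leave the following open.

\begin{ques}
Is it consistent that any two Wadge equivalent non-meager filters are homeomorphic?
\end{ques}

\begin{ques}
Which spaces embed as closed subspaces in non-meager $P$-filters?
\end{ques}

\section{Proof of Theorem \ref{bigthm}}

Complementation is an autohomeomorphism of $\css$, so from now on we work with the dual ideals. We write $\Fin$ for the ideal of finite sets, and we call a map into $\css$ \emph{densely finite} if the preimage of $\Fin$ is dense. As usual, $n=\{0,\dots,n-1\}$. Ideals are dense in $\css$, so an ideal is meager in $\css$ exactly when it is meager in itself. A continuous map is \emph{perfect} if preimages of compact sets are compact. Perfect maps are closed, and closed embeddings are perfect.

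Let $\J\neq\Fin$ be an ideal and pick an infinite $b\in\J$. Using a homeomorphism $\p(b)\times\csf\to\p(b)$, and leaving the coordinates outside $b$ unchanged, we get
\begin{equation}\label{cantor}
\text{a homeomorphism $\css\times\csf\to\css$ that maps $\J\times\csf$ onto $\J$.}
\end{equation}

Non-meagerness will be used through the following form of Talagrand's theorem.

\begin{lemma}\cite[Th\'eor\`eme 21]{talagrand}\label{tal}
Let $\J$ be a non-meager ideal, $N\subset\omega$ infinite, and $m(n)>n$ for $n\in N$. Then there is an infinite $S\subset N$ such that the intervals $[n,m(n))$, $n\in S$, are pairwise disjoint and their union is in $\J$.
\end{lemma}

The next lemma is a version of the known fact that a continuous family of Cantor subsets of $\csf$ is a trivial bundle.

\begin{lemma}\label{bundle}
Let $Y$ be a zero-dimensional space and $q:Y\to Z$ an open perfect surjection. Then there is a homeomorphism $Y\times\csf\to Z\times\csf$ that maps $q^{-1}(z)\times\csf$ onto $\{z\}\times\csf$ for every $z\in Z$.
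\end{lemma}
\begin{proof}
Regard $Y'=Y\times\csf$ as a subspace of $\csf$, and let $q'(y,c)=q(y)$. Then $q'$ is open and closed, and each fiber $K_z=(q')^{-1}(z)$ is a non-empty compact set without isolated points. Let $T_z$ be the tree of initial segments of members of $K_z$. For a finite sequence $s$, the set $\{z:s\in T_z\}$ is the image under $q'$ of a clopen subset of $Y'$, so it is clopen. Hence $T_z\cap{}^{\leq n}2$ is a locally constant function of $z$ for each $n$.

For $c\in\csf$, let $\theta_z(c)$ be the branch of $T_z$ that goes in direction $c(k)$ at the $k$-th splitting node that it meets. Then $\theta_z:\csf\to K_z$ is a bijection. The sequence $\theta_z(c)\restriction n$ is determined by $c\restriction n$ and $T_z\cap{}^{\leq n}2$. Conversely, if the $k$-th splitting node along $w\in K_z$ has length less than $n$, then $\theta_z^{-1}(w)(k)$ is determined by $w\restriction n$ and $T_z\cap{}^{\leq n}2$. So $(z,c)\mapsto\theta_z(c)$ is a homeomorphism of $Z\times\csf$ onto $Y'$, and its inverse is as required.
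\end{proof}

We come to the main step. In the language of ideals, the proof of Theorem \ref{knownsquare} in \cite{square} trivializes the map $(x,y)\mapsto x\cup y$ explicitly. We would like to do the same with $(x,y)\mapsto\varphi(x)\cup y$ for a given perfect map $\varphi$, but in general this map is not open. We make it open by discarding the coordinates in a single member of the ideal. The idea of confining all errors to one such set comes from \cite{medinimilovich} and \cite{hh}.

\begin{lemma}\label{factor}
Let $\J$ be a non-meager ideal, and let $Z$ be either $\J$ or $\css$. Let $X$ be a non-empty zero-dimensional space and $\varphi:X\to Z$ a densely finite perfect map. Then there is a homeomorphism $X\times Z\to Z$ that maps $\varphi^{-1}[\J]\times\J$ onto $\J$.
\end{lemma}
\begin{proof}
Fix a base $\{U_k:k<\omega\}$ of $X$. For every $k\leq n<\omega$ and $s\subset n$ such that the open set $\{x\in U_k:\varphi(x)\cap n=s\}$ is non-empty, choose a point $d(n,k,s)$ in it whose image under $\varphi$ is finite. For each $n$, only finitely many points $d(n,k,s)$ have been chosen. Let $m(n)>n$ be such that all their images are subsets of $m(n)$.

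By Lemma \ref{tal}, there are $a\in\J$ and an infinite $S\subset\omega$ such that $[n,m(n))\subset a$ for all $n\in S$. After adding a finite set to $a$, we may assume that $\varphi(d_0)\subset a$ for some $d_0\in X$. Define $\psi:X\to Z$ and $q:X\times Z\to Z$ by
$$
\psi(x)=\varphi(x)\setminus a,\qquad q(x,y)=\psi(x)\cup y.
$$
Both maps are continuous, and $q^{-1}[\J]=\varphi^{-1}[\J]\times\J$. Since $q(d_0,y)=y$, the map $q$ is onto.

To see that $q$ is perfect, let $K\subset Z$ be compact. The set
$$
L=\{(z\cup a)\cap w:z\in K,\ w\subset\omega\}
$$
is a compact subset of $Z$. If $q(x,y)\in K$, then $\varphi(x)$ and $y$ are both in $L$. So $q^{-1}[K]$ is a closed subset of the compact set $\varphi^{-1}[L]\times L$.

To see that $q$ is open, take $(x,y)\in X\times Z$ and a basic neighborhood
$$
O=U_k\times\{y'\in Z:y'\cap l=y\cap l\}
$$
of this point. Pick $n\in S$ with $n\geq k,l$ and let $d=d(n,k,\varphi(x)\cap n)$. Then $\varphi(d)$ agrees with $\varphi(x)$ below $n$, and $\varphi(d)\setminus n\subset[n,m(n))\subset a$. Therefore
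$$
d\in U_k\quad\text{and}\quad\psi(d)=\psi(x)\cap n.
$$
Given any $z\in Z$ with $z\cap n=q(x,y)\cap n$, put $y'=(y\cap n)\cup(z\setminus n)$. Then $(d,y')\in O$ and
$$
q(d,y')=(\psi(x)\cap n)\cup(y\cap n)\cup(z\setminus n)=z.
$$
Thus $q[O]$ is a neighborhood of $q(x,y)$.

Now \eqref{cantor} and Lemma \ref{bundle} give homeomorphisms
$$
X\times Z\longrightarrow X\times Z\times\csf\longrightarrow Z\times\csf\longrightarrow Z.
$$
They take $\varphi^{-1}[\J]\times\J$ successively to $q^{-1}[\J]\times\csf$, to $\J\times\csf$ and to $\J$.
\end{proof}

Next we pass from maps defined on an ideal to maps defined on all of $\css$.

\begin{lemma}\label{extension}
Let $\I$ and $\J$ be ideals, with $\I$ non-meager. If there is a perfect map $\varphi:\I\to\J$, then there is a reduction of $\I$ to $\J$. If $\varphi$ is densely finite, the reduction may be taken densely finite.
\end{lemma}
\begin{proof}
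By Kuratowski's theorem \cite[3.8]{kechris}, $\varphi$ extends to a continuous $\bar\varphi:G\to\css$, where $G\supset\I$ is the intersection of a decreasing sequence of open sets $G_n\subset\css$. We claim that $\bar\varphi^{-1}[\J]=\I$. Let $x\in G$ with $\bar\varphi(x)\in\J$, and take $x_i\in\I$ converging to $x$. The set $\{\varphi(x_i):i<\omega\}\cup\{\bar\varphi(x)\}$ is a compact subset of $\J$. So the points $x_i$ lie in a compact subset of $\I$, and $x\in\I$.

Let $D=\varphi^{-1}[\Fin]$ if this set is dense, and $D=\I$ otherwise. For $n<\omega$ and $s\subset n$, choose $d(n,s)\in D$ with $d(n,s)\cap n=s$. The set $D_n=\{d(k,s):k\leq n,\ s\subset k\}$ is a finite subset of $G_n$. So there is $m(n)>n$ such that every set that agrees below $m(n)$ with a member of $D_n$ belongs to $G_n$. Apply Lemma \ref{tal} to $\I$ to obtain $S$, and let $a=\bigcup_{n\in S}[n,m(n))\in\I$.

For $x\subset\omega$ we define $r(x)\subset\omega$ from left to right. Outside $a$ it agrees with $x$. Let $n\in S$ and suppose that $s=r(x)\cap n$ is known. If
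$$
s\cup\big(x\cap[n,m(n))\big)=d\cap m(n)\quad\text{for some }d\in D_n,
$$
let $r(x)$ agree with $x$ on $[n,m(n))$. Otherwise let it agree with $d(n,s)$ there.

The map $r$ is continuous. In both cases $r(x)$ agrees below $m(n)$ with a member of $D_n$, so $r(x)\in\bigcap_{n\in S}G_n=G$. Also $r(x)\bigtriangleup x\subset a$, so $r(x)\in\I$ if and only if $x\in\I$. Hence $\bar\varphi\circ r$ is a reduction of $\I$ to $\J$.

It remains to see that $r^{-1}[D]$ is dense. Given $x\subset\omega$ and $n\in S$, let $d=d(n,r(x)\cap n)$ and $x'=(x\cap n)\cup(d\setminus n)$. Then $r(x')\cap n=r(x)\cap n=d\cap n$. Since $d\in D_k$ for all $k\geq n$, induction shows that the first case of the definition of $r(x')$ applies at every $k\in S\setminus n$. Thus $r(x')=d$, while $x'\cap n=x\cap n$.
\end{proof}

For meager ideals we use the covers of Knaster and Reichbach \cite{kr}.

\begin{lemma}\cite[Lemma 3.2.2]{ve-thesis}\label{KR}
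Let $A$ and $B$ be zero-dimensional spaces and $g:C\to D$ a homeomorphism between non-empty closed nowhere dense sets $C\subset A$ and $D\subset B$. Then there are partitions $\{A_i:i<\omega\}$ of $A\setminus C$ and $\{B_i:i<\omega\}$ of $B\setminus D$ into non-empty clopen subsets of $A$ and $B$, respectively, with the following property. If a bijection $h:A\to B$ extends $g$ and $h[A_i]=B_i$ for all $i$, then $h$ is continuous at the points of $C$ and $h^{-1}$ is continuous at the points of $D$.
\end{lemma}

The argument for the next lemma is a standard one for spaces of the first category; see, for example, \cite{ve-products}.

\begin{lemma}\label{meager}
If $\I$ and $\J$ are meager ideals and each is homeomorphic to a closed subspace of the other, then $\I\approx\J$.
\end{lemma}
\begin{proof}
The only countable ideal is $\Fin$, so we may assume that $\I,\J\neq\Fin$. A non-empty open subset of $\I$ contains a translate of the clopen set $\I'=\{x\in\I:x\cap n=\emptyset\}$ for some $n$. We have $\I\approx\I'\times\p(n)$, and $\I'\approx\I'\times\csf$ as in \eqref{cantor}. So every non-empty open subset of $\I$ contains a copy of $\I$ that is closed and nowhere dense in $\I$. It therefore contains such a copy of each closed subspace of $\J$. The same is true with $\I$ and $\J$ interchanged.

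Write $\I=\bigcup_nE_n$ and $\J=\bigcup_nF_n$ as unions of closed nowhere dense sets. We define non-empty clopen sets $A_t\subset\I$ and $B_t\subset\J$ for $t\in{}^{<\omega}\omega$, starting from $A_\emptyset=\I$ and $B_\emptyset=\J$. Let $t$ have length $n$. Choose non-empty closed nowhere dense sets $C\subset A_t$ and $D\subset B_t$ that contain $A_t\cap E_n$ and $B_t\cap F_n$, respectively. Take a closed nowhere dense copy $D'$ of $D$ inside $A_t\setminus C$, and such a copy $C'$ of $C$ inside $B_t\setminus D$. There is a homeomorphism $g_t:C\cup D'\to C'\cup D$. Let $A_{t^\frown i}$ and $B_{t^\frown i}$, for $i<\omega$, be the sets that Lemma \ref{KR} provides for $g_t$.

Each point of $\I$ is in the domain of exactly one $g_t$, and each point of $\J$ is in the range of exactly one $g_t$. So $h=\bigcup_tg_t$ is a bijection of $\I$ onto $\J$, and $h[A_t]=B_t$ for all $t$. By Lemma \ref{KR}, both $h$ and $h^{-1}$ are continuous at every point.
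\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{bigthm}}]
Let $\I$ and $\J$ be the ideals dual to $\F$ and $\G$. Since $\Fin$ is dense in every ideal, (a) implies (b). Clearly (d) implies (a).

Suppose first that both ideals are non-meager. Then (b) implies (c) by Lemma \ref{extension}. Assume (c), and apply Lemma \ref{factor} with $X=Z=\css$ to each of the two reductions. We obtain two homeomorphisms of $\css\times\css$ onto $\css$. One maps $\I\times\J$ onto $\J$, and the other maps $\J\times\I$ onto $\I$. Together with the exchange of coordinates, they give (d).

It remains to derive (a) from (b) when one of the ideals, say $\I$, is meager. If $\J$ were non-meager, Lemma \ref{factor} with $X=\I$ and $Z=\J$ would give $\I\times\J\approx\J$. This is impossible, because $\I\times\J$ is meager in itself. So $\J$ is meager too, and Lemma \ref{meager} applies.
\end{proof}

\section{Proofs of Theorems \ref{absorbthm}, \ref{wadgethm} and \ref{invthm}}

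We need two simple facts. The second is essentially the easy direction of Marciszewski's theorem \cite{marciszewski}.

\begin{lemma}\label{graph}
If an ideal $\I$ has a reduction to an ideal $\J\neq\Fin$, then $\I$ is homeomorphic to a closed subspace of $\J$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a reduction. The compact set $\{(\varphi(x),x):x\subset\omega\}$ meets $\J\times\css$ in a copy of $\I$, and $\J\times\css\approx\J$ by \eqref{cantor}.
\end{proof}

\begin{lemma}\label{notP}
If an ideal $\J$ is not a $P$-ideal, then $\Fin$ has a reduction to $\J$ and is homeomorphic to a closed subspace of $\J$.
\end{lemma}
\begin{proof}
Let $\{A_n:n<\omega\}\subset\J$ be such that no member of $\J$ almost contains every $A_n$. The map
$$
\varphi(x)=\{k<\omega:k\in A_n\text{ for some }n<|x\cap k|\}
$$
is continuous. If $x$ is finite, then $\varphi(x)$ is covered by finitely many $A_n$, so $\varphi(x)\in\J$. If $x$ is infinite, then $\varphi(x)$ almost contains every $A_n$, so $\varphi(x)\notin\J$. As $\Fin$ is a $P$-ideal, $\J\neq\Fin$ and Lemma \ref{graph} applies.
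\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{absorbthm}}]
Let $\J$ be the ideal dual to $\F$. If $\J$ is not a $P$-ideal, it has a closed subspace $X\approx\Fin$ by Lemma \ref{notP}. Then $X\times\J$ is meager in itself, so it is not homeomorphic to $\J$.

Now let $\J$ be a $P$-ideal and $X\subset\J$ non-empty and closed. Take a countable dense $D\subset X$ and a set $b\in\J$ that almost contains every member of $D$. The map $\varphi:X\to\J$ given by $\varphi(x)=x\setminus b$ is densely finite. It is also perfect: if $K\subset\J$ is compact, then $\varphi^{-1}[K]$ is closed in $\J$ and is contained in the compact set $\{z\cup w:z\in K,\ w\subset b\}\subset\J$. By Lemma \ref{factor}, $X\times\J\approx\J$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{wadgethm}}]
Let $\I$ and $\J$ be the ideals dual to $\F$ and $\G$. In both cases $\J$ is non-meager. If (a) holds, then $\I$ is non-meager as well, and (b) follows from Theorem \ref{bigthm}. Assume (b). Then $\I\neq\Fin$, since otherwise $\J$ would be an $F_\sigma$ set with empty interior, hence meager. So (c) follows from Lemma \ref{graph}. We now assume (c) and prove (a).

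\underline{Case 1}. $\J$ is a non-meager $P$-ideal. By Theorem \ref{absorbthm}, $\I\times\J\approx\J$, so $\I$ is non-meager. The same theorem shows that $\J$ has no closed copy of $\Fin$. Then $\I$ has none either, so $\I$ is a $P$-ideal by Lemma \ref{notP}. Applying Theorem \ref{absorbthm} to $\I$, we conclude that $\I\approx\J\times\I\approx\J$.

\underline{Case 2}. $\I$ and $\J$ are maximal ideals. By Lemma \ref{extension}, there are reductions $\varphi$ of $\I$ to $\J$ and $\psi$ of $\J$ to $\I$. Let
$$
E=\{(x,y)\in\css\times\css:x\in\I\Leftrightarrow y\in\J\}.
$$
A maximal ideal contains $u\bigtriangleup v$ exactly when it contains both or neither of $u$ and $v$. So the continuous involution $(x,y)\mapsto(x\bigtriangleup\psi(y),y)$ maps $E$ onto $\I\times\css$. Likewise, $(x,y)\mapsto(x,y\bigtriangleup\varphi(x))$ maps $E$ onto $\css\times\J$. By \eqref{cantor}, $\I\approx E\approx\J$.
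\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{invthm}}]
(a) Let $\I$ and $\J$ be the dual ideals. By Theorem \ref{bigthm}, there is an autohomeomorphism $h$ of $\css$ with $h[\I]=\J$. Both $h$ and $h^{-1}$ are uniformly continuous and densely finite. So we can choose $0=n_0<n_1<\dots$ such that, for $f\in\{h,h^{-1}\}$ and all $i$,
\begin{itemize}
\item[(i)] $f(x)\cap n_i$ depends only on $x\cap n_{i+1}$, and
\item[(ii)] for each $s\subset n_i$ there is $d\subset\omega$ with $d\cap n_i=s$ and $f(d)\subset n_{i+1}$.
\end{itemize}
Two applications of Lemma \ref{tal} give an infinite $S\subset\omega\setminus\{0\}$ such that
$$
a=\bigcup_{i\in S}[n_{i-1},n_{i+1})\in\I\cap\J.
$$
Define the finite-to-one map $\pi$ by $\pi(k)=|\{i\in S:n_i\leq k\}|$. By symmetry, it suffices to show that if $B\in\J$ is a union of fibers of $\pi$, then $B\in\I$.

We may assume that $B$ is infinite and contains $\pi^{-1}(0)$. Then every maximal interval of $\omega\setminus B$ has the form $[n_i,n_j)$ with $i<j$ in $S$. We define a set $x\supset B$ from left to right. On reaching such an interval, use (ii) to pick $d$ with $d\cap n_i=x\cap n_i$ and $h(d)\subset n_{i+1}$, and let $x$ agree with $d$ on $[n_i,n_j)$. By (i), $h(x)$ and $h(d)$ agree below $n_{j-1}$. Hence
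$$
h(x)\cap[n_i,n_j)\subset[n_i,n_{i+1})\cup[n_{j-1},n_j)\subset a.
$$
It follows that $h(x)\subset B\cup a\in\J$. So $x\in\I$, and therefore $B\in\I$.

(b) The argument is a topological form of Yablo's paradox \cite{yablo}. Ultrafilters are Baire spaces \cite[Section 2]{medinimilovich}, and countable products of second countable Baire spaces are Baire \cite{oxtoby}. So the filter ${}^\omega\U$ is non-meager. Suppose that it has a closed embedding into $\U$. By Lemma \ref{extension}, there is a continuous $\varphi:{}^\omega\css\to\css$ with $\varphi^{-1}[\U]={}^\omega\U$. Consider the equations
$$
x_n=\omega\setminus\varphi(x_{n+1},x_{n+2},\dots)\qquad(n<\omega).
$$
Each defines a closed subset of ${}^\omega\css$. The first $N$ of them have a common solution, found by choosing $x_n$ arbitrarily for $n\geq N$ and working downwards. By compactness, some sequence satisfies all of them. For this sequence and every $n$,
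$$
x_n\in\U\quad\Longleftrightarrow\quad x_m\notin\U\text{ for some }m>n.
$$
Taking $n=0$, we see that some $x_k$ is not in $\U$. Taking $n=k$, we get $x_m\in\U$ for all $m>k$. But then the equivalence fails for $n=k+1$, a contradiction.

Finally, $\U\approx{}^\omega X$ would imply $\U\approx{}^\omega\U$, which we have just excluded.
\end{proof}

\end{document}
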